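\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in, centering]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hdim}{\dim_{\mathcal H}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}

\title{Nonempty interior of distance sets: pins, trees and gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sigma_d$ be the Hausdorff dimension above which every compact subset of $\R^d$ has a distance set with nonempty interior. Conjecturally $\sigma_d=\frac d2$. We show that this conjecture implies the pinned Falconer conjecture, the nonempty interior conjecture for every tree, and, when $d=2$, the bound $O_\varepsilon(X^\varepsilon)$ for gaps between sums of two squares. Each implication holds at the threshold $\sigma_d$, whatever its value. More generally, the nonempty interior threshold of a graph is the largest threshold of its blocks. We do not improve the known bounds on $\sigma_d$.
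\end{abstract}

\maketitle

\section{Introduction and Main results}

Falconer \cite{Fal85} asked what Hausdorff dimension forces the \emph{distance set}
$$\Delta(E)=\{|x-y|:x,y\in E\}$$
of a compact set $E\subset\R^d$, $d\ge2$, to have positive Lebesgue measure. He proved that dimension greater than $\frac{d+1}2$ suffices, and used lattices to show that no threshold below $\frac d2$ is possible. A proof that $\frac d2$ is the correct threshold was released by OpenAI in 2026 \cite{OAI26}; see also \cite{BIY26,ILLLR26}. That theorem is not used below.

Two stronger conjectures remain. The \emph{pinned Falconer conjecture} states that if $\Hdim(E)>\frac d2$, then
$$\Delta^y(E)=\{|x-y|:x\in E\}$$
has positive measure for some $y\in E$. This is known above dimension $\frac54$ in the plane \cite{GIOW20}, and above $\frac d2+\frac14-\frac1{8d+4}$ for $d\ge3$ \cite{DORZ23}. The second conjecture keeps both endpoints free but asks for an interval of distances. Define
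$$\sigma_d=\inf\{s\in[0,d]:\ \Delta(E)\text{ has nonempty interior for all compact $E\subset\R^d$ with }\Hdim(E)>s\}.$$
Falconer's examples and the theorem of Mattila and Sj\"olin \cite{MS99} give
$$\frac d2\le\sigma_d\le\frac{d+1}2,$$
and the \emph{nonempty interior conjecture} is the assertion that $\sigma_d=\frac d2$.

For a single set, an interval in $\Delta(E)$ says nothing about any one pin, since each distance might be realized at a different place. Our first main result is that the two problems are nevertheless ordered. The point is that the definition of $\sigma_d$ applies to all large subsets of $E$ at once.

\begin{thm}\label{thm:pinned}
Let $d\geq2$ and let $E\subset\R^d$ be compact with $\Hdim(E)>\sigma_d$. Then $\Delta^y(E)$ has positive Lebesgue measure for some $y\in E$. More precisely:
\begin{enumerate}
\item $\Hdim\{y\in E:\cL^1(\Delta^y(E))=0\}\le\sigma_d$.
\item For every $\varepsilon>0$ there is an interval $I$ such that the points $y\in E$ with $\cL^1(I\setminus\Delta^y(E))<\varepsilon\,\cL^1(I)$ form a set of Hausdorff dimension greater than $\sigma_d$.
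\end{enumerate}
\end{thm}

\begin{cor}
In every dimension $d\geq2$, the nonempty interior conjecture implies the pinned Falconer conjecture.
\end{cor}

We turn to configurations of more than two points. Let $G=(\cV,\mathcal E)$ be a finite connected graph with $n\ge1$ edges. Its \emph{edge-length set} is
$$\Delta_G(E)=\{(|x_u-x_v|)_{uv\in\mathcal E}:\ (x_v)_{v\in\cV}\text{ distinct points of }E\}\subset\R^n.$$
We write $\Delta^y_{G,v_0}(E)$ for the same set with the additional requirement $x_{v_0}=y$. Define $\sigma_d(G)$ like $\sigma_d$, with $\Delta_G(E)$ in place of $\Delta(E)$.

The bound $\sigma_d(G)\le\frac{d+1}2$ was proved for chains by Bennett, Iosevich and Taylor \cite{BIT16} and for trees by Iosevich and Taylor \cite{IT19}. Greenleaf, Iosevich and Taylor \cite{GIT25} treated trees of more general configurations. These arguments iterate an operator bound, so they depend on how the result for one edge was obtained. Our second main result needs only its conclusion.

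\begin{thm}\label{thm:tree}
For every $d\geq2$ and every finite tree $\mathcal T$ with at least one edge, $\sigma_d(\mathcal T)=\sigma_d$.
\end{thm}

Theorem \ref{thm:tree} and the first part of Theorem \ref{thm:pinned} are special cases of the next theorem. Recall that a \emph{block} of a graph is a maximal connected subgraph with no cut vertex of its own. The blocks partition the edges, and the blocks of a tree are its edges.

\begin{thm}\label{thm:blocks}
Let $d\geq 2$ and let $G$ be a finite connected graph with $n\geq1$ edges and blocks $B_1,\dots,B_m$.
\begin{enumerate}
\item $\sigma_d(G)=\max_i\sigma_d(B_i)$.
\item For every vertex $v_0$ and every compact $E\subset\R^d$,
$$\Hdim\{y\in E:\cL^n(\Delta^y_{G,v_0}(E))=0\}\le\sigma_d(G).$$
\end{enumerate}
\end{thm}

For instance, Palsson and Romero Acosta \cite{PR23} proved that the triangle has threshold at most $\frac23d+1$ when $d\ge4$. The same bound therefore holds for every connected graph whose blocks are edges and triangles.

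One can also ask for a pin and an interval together. Let $\tau_d$ be the threshold above which $\Delta^y(E)$ has nonempty interior for some $y\in E$, and let $\tau_d(\mathcal T,v_0)$ be the corresponding threshold for $\Delta^y_{\mathcal T,v_0}(E)$. Peres and Schlag \cite{PS00} proved $\tau_d\le\frac{d+2}2$. Borges, Foster, Ou and Palsson \cite{BFOP25} obtained $\tau_2\le\frac74$ and $\tau_3\le\frac{12}5$ from local smoothing, and carried their estimates over to trees by an induction on Sobolev norms. Here too the passage to trees is automatic.

\begin{thm}\label{thm:pinnedtree}
For every $d\ge2$, every finite tree $\mathcal T$ with at least one edge and every vertex $v_0$, we have $\tau_d(\mathcal T,v_0)=\tau_d$.
\end{thm}

In particular $\tau_d(\mathcal T,v_0)\le\frac{d+2}2$. For $d\ge5$ this is smaller than the bound $\frac d2+\frac{7d-4}{6d}$ of \cite{BFOP25}.

Our last result is arithmetic. Falconer's examples involve the \emph{number} of values of a quadratic form. We show that the nonempty interior problem involves the \emph{largest gap} between them.

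\begin{thm}\label{thm:gaps}
Let $d\ge2$, let $\Gamma\subset\R^d$ be a lattice of full rank, and let $\gamma>1-\frac{d}{2\sigma_d}$. There is $X_0$ such that for all $X\ge X_0$ and all $c\in\R^d$, some $w\in\Gamma$ satisfies
$$X<|w-c|^2<X+X^\gamma .$$
\end{thm}

\begin{cor}
For every $\varepsilon>0$, the gaps between consecutive sums of two squares up to $X$ are $O_\varepsilon(X^{1-1/\sigma_2+\varepsilon})$. In particular, the planar nonempty interior conjecture implies that they are $O_\varepsilon(X^\varepsilon)$.
\end{cor}

To our knowledge, the exponent in the 1947 bound $O(X^{1/4})$ of Bambah and Chowla \cite{BC47} has never been lowered. Any proof that $\sigma_2<\frac43$ would lower it. Likewise, $\sigma_3=\frac32$ would give gaps $O_\varepsilon(X^\varepsilon)$ for every positive definite ternary form with real coefficients.

The natural goal is to determine $\sigma_d$, and this paper falls short of it: we improve neither of its two known bounds. What we prove is that the conjecture $\sigma_d=\frac d2$ contains the other problems above.

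The proofs use no Fourier analysis. Their main ingredient is the largest mass of a measure that lives on configurations with prescribed edge lengths and has bounded marginals. Its duality with vertex covers is classical and goes back to K\"onig, Strassen \cite{Str65} and Kellerer \cite{Kel84}. We combine it with Baire's theorem in the edge-length variables. Building a tree from its leaves while passing to smaller measures is a scheme used in \cite{OT22,BFOP25}. The construction behind Theorem \ref{thm:gaps} is Falconer's, with one forbidden distance treated at each stage as in M\'ath\'e \cite{Mat17}.

Section \ref{sec:tools} introduces the matching function and a lemma for assembling blocks. Section \ref{sec:pinned} proves the main proposition and deduces Theorem \ref{thm:pinned} and Theorem \ref{thm:blocks}(2). Section \ref{sec:toy} treats pinned trees and $2$-chains. Section \ref{sec:general} completes the proof of Theorem \ref{thm:blocks}, and Section \ref{sec:gaps} proves Theorem \ref{thm:gaps}.

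\section{Tools and Notation}\label{sec:tools}

\subsection{Frostman measures}
An \emph{$s$-Frostman measure} is a nonzero, finite, compactly supported Borel measure with $\mu(B(x,r))\le Cr^s$ for all $x$ and $r$. Every nonzero measure $\mu'\le\mu$ is then $s$-Frostman, and every Borel set of positive $\mu$-measure has dimension at least $s$. Conversely, by Frostman's lemma, a Borel set of dimension greater than $s$ contains the support of an $s$-Frostman measure \cite[Chapter 8]{Mat95}. We write $\|\mu\|$ for the total mass.

\subsection{The matching function}
Fix a graph $G$ with $k$ vertices and $n$ edges, a root $v_0$, a compact set $E$, and a finite measure $\mu$ carried by $E$. For $\rho>0$ and $\bt\in\R^n$ let
$$X^\rho_\bt(E)=\{\bx\in E^{\cV}:\ |x_u-x_v|=t_{uv}\text{ for }uv\in\mathcal E,\ \ |x_u-x_v|\ge\rho\text{ for all }u\ne v\}.$$
This set is compact. So is the set of $\bt$ for which it is nonempty, and the union of the latter sets over $\rho=1,\frac12,\frac13,\dots$ is $\Delta_G(E)$.

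Let $H=\{h\in L^1(\mu):0\le h\le1\}$. Call a nonnegative measure $\pi$ on $X^\rho_\bt(E)$ \emph{$h$-admissible} if its $v_0$-marginal is at most $h\mu$ and each of its other marginals is at most $\mu$. Define
$$M^\rho(h,\bt)=\sup\{\|\pi\|:\ \pi\text{ is $h$-admissible on }X^\rho_\bt(E)\}.$$

\begin{lem}\label{lem:baire}
The supremum is attained. For each $\rho>0$ there is a dense set of points $\bt\in\R^n$ at which all the functions $M^\rho(h,\cdot)$, $h\in H$, are continuous.
\end{lem}

\begin{proof}
Suppose that $\bt_j\to\bt$ and that $\pi_j$ is $h$-admissible on $X^\rho_{\bt_j}(E)$. The $\pi_j$ have bounded mass and live on the compact set $E^\cV$, so a subsequence converges weakly, with convergence of the masses. The limit is carried by $X^\rho_\bt(E)$. The marginal inequalities can be tested against nonnegative continuous functions, so they pass to the limit. Hence the supremum is attained and $M^\rho(h,\cdot)$ is upper semicontinuous.

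If an upper semicontinuous function $f$ is discontinuous at a point, that point lies on the boundary of the closed set $\{f\ge r\}$ for some rational $r$. These boundaries are nowhere dense. The space $H$ is separable, so by Baire's theorem there is a dense set of points at which $M^\rho(h,\cdot)$ is continuous for every $h$ in a countable dense subset of $H$.

Finally, let $\pi$ be $h$-admissible and let $h'\in H$. Put $g=\min(1,h'/h)$ where $h>0$, and $g=1$ elsewhere. Then $g(x_{v_0})\pi$ is $h'$-admissible, and the mass lost is at most $\int(h-h')_+\,d\mu$. Thus
$$|M^\rho(h,\bt)-M^\rho(h',\bt)|\le\|h-h'\|_{L^1(\mu)}\quad\text{for all }\bt.$$
Continuity at a point is preserved by uniform limits, so it holds for all $h\in H$.
\end{proof}

\begin{lem}\label{lem:cover}
If $M^\rho(1,\bt)=0$, then for every $\varepsilon>0$ there is a Borel set $U$ with $\mu(U)<\varepsilon$ such that every $\bx\in X^\rho_\bt(E)$ has a coordinate in $U$.
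\end{lem}

\begin{proof}
Consider the finitely many tuples $T=(Q_v)_{v\in\cV}$ of half-open dyadic cubes of side $\delta$ whose product meets $X^\rho_\bt(E)$. Among all weights $w_T\ge0$ satisfying
\begin{equation}\label{eq:load}
\sum_{T:\,Q_v=Q}w_T\le\mu(Q)\qquad\text{for every vertex $v$ and every cube $Q$},
\end{equation}
choose weights that maximize $W_\delta=\sum_Tw_T$. Let $U_\delta$ be the union of the cubes $Q$ for which \eqref{eq:load} is an equality for some $v$. Every tuple $T$ contains such a cube, since otherwise $w_T$ could be increased. So every $\bx\in X^\rho_\bt(E)$ has a coordinate in $U_\delta$. Summing the equalities gives $\mu(U_\delta)\le kW_\delta$.

The measure
$$\pi_\delta=\sum_{T:\,w_T>0}w_T\bigotimes_{v\in\cV}\frac{\mu|_{Q_v}}{\mu(Q_v)}$$
has mass $W_\delta$ and marginals at most $\mu$. It is supported within distance $O(\delta)$ of $X^\rho_\bt(E)$. Every weak limit point as $\delta\to0$ is therefore $1$-admissible, and hence zero. So $W_\delta\to0$, and we take $U=U_\delta$ with $\delta$ small.
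\end{proof}

\subsection{Assembling blocks}\label{sub:assemble}
Let $G$ be rooted at $v_0$. Each block has a unique vertex closest to $v_0$, which we call its root. Every vertex other than $v_0$ is a non-root vertex of exactly one block. Number the blocks $B_1,\dots,B_m$ so that the distance from the root of $B_i$ to $v_0$ is nonincreasing in $i$. Then the root of $B_i$ is either $v_0$ or a non-root vertex of some $B_j$ with $j>i$.

\begin{lem}\label{lem:assemble}
Let $E\supset K_0\supset K_1\supset\dots\supset K_m$, and let $0<\rho_i\le r_i$ satisfy $r_{i+1}\le\rho_i/3$. Suppose that, for each $1\le i\le m$, every point of $K_i$ is the root of a copy of $B_i$ with the following properties: its edge lengths are $\bt_i$, all its mutual distances lie in $[\rho_i,r_i]$, and its non-root vertices lie in $K_{i-1}$. Then $(\bt_1,\dots,\bt_m)\in\Delta^y_{G,v_0}(E)$ for every $y\in K_m$.
\end{lem}

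\begin{proof}
Put $x_{v_0}=y$ and place the blocks in the order $B_m,\dots,B_1$. When $B_i$ is reached, its root has already been placed, either in $K_m$ or in $K_{j-1}$ for some $j>i$. In both cases it lies in $K_i$, so the hypothesis places the other vertices of $B_i$ in $K_{i-1}$.

It remains to check that the points are distinct. A simple path from $u$ to $v\neq u$ splits into subpaths lying in different blocks, and each subpath has distinct endpoints. Let $i$ be the least index of these blocks. Since $r_{j+1}\le r_j/3$, we have $\sum_{j>i}r_j\le\frac32\cdot\frac{\rho_i}3$. Therefore
$$|x_u-x_v|\ge\rho_i-\sum_{j>i}r_j\ge\frac{\rho_i}2>0.$$
\end{proof}

\section{Proof of Theorem \ref{thm:pinned}}\label{sec:pinned}

The next proposition is the heart of the paper. It finds one measure $\mu'$ such that, for \emph{every} length vector near $\bt^*$, nearly all points of $\mu'$ are roots of a copy of $G$. This remains true if the other vertices must avoid an arbitrary small set.

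\begin{prop}\label{prop:main}
Let $G$ be a connected graph with $k\ge2$ vertices and root $v_0$. Let $\mu$ be an $s$-Frostman measure carried by a compact set $E$, where $s>\sigma_d(G)$. Then there are $\rho>0$, a nonzero measure $\mu'\le\mu$ and a point $\bt^*\in\R^n$ with the following property. For every $\eta>0$ there is an open cube $\Omega\ni\bt^*$ such that, for all $\bt\in\Omega$ and all compact $K\subset\R^d$, the compact set
$$R(\bt,K)=\{x_{v_0}:\ \bx\in X^\rho_\bt(E),\ x_v\in K\text{ for all }v\ne v_0\}$$
satisfies
\begin{equation}\label{eq:main}
\mu'(\R^d\setminus R(\bt,K))\le\eta+(k-1)\,\mu(\R^d\setminus K).
\end{equation}
\end{prop}

\begin{proof}
We first claim that, for some positive integer $l$, the function $M^{1/l}(1,\cdot)$ is positive on a nonempty open set. If not, then for every $l$ it vanishes on a countable dense set $D_l\subset\R^n$. Apply Lemma \ref{lem:cover} to each of the countably many pairs $(l,\bt)$ with $\bt\in D_l$. This gives sets $U_{l,\bt}$, which we can choose with
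$$\sum_{l}\sum_{\bt\in D_l}\mu(U_{l,\bt})<\|\mu\|.$$
By inner regularity there is a compact set $F\subset E\setminus\bigcup U_{l,\bt}$ with $\mu(F)>0$. Then $\Hdim(F)\ge s>\sigma_d(G)$, so $\Delta_G(F)$ has nonempty interior.

On the other hand, $X^{1/l}_\bt(F)$ is empty for all $\bt\in D_l$. The compact set $\{\bt:X^{1/l}_\bt(F)\ne\emptyset\}$ thus misses a dense set, and so it is nowhere dense. Hence $\Delta_G(F)$ is a countable union of nowhere dense sets. This contradicts Baire's theorem and proves the claim.

Put $\rho=1/l$. By Lemma \ref{lem:baire} we can choose $\bt^*$ such that $M^\rho(1,\bt^*)>0$ and every function $M^\rho(h,\cdot)$ is continuous at $\bt^*$. Take a nonzero $1$-admissible measure on $X^\rho_{\bt^*}(E)$, and let $\mu'=h\mu$ be its $v_0$-marginal. The same measure is $h$-admissible, so
$$M^\rho(h,\bt^*)=\|\mu'\|.$$
Although $h$ was chosen after $\bt^*$, Lemma \ref{lem:baire} guarantees that $M^\rho(h,\cdot)$ is continuous at $\bt^*$. Given $\eta>0$, we therefore find an open cube $\Omega\ni\bt^*$ on which $M^\rho(h,\cdot)\ge\|\mu'\|-\eta$.

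Let $\bt\in\Omega$, and let $\pi$ be $h$-admissible on $X^\rho_\bt(E)$ with $\|\pi\|\ge\|\mu'\|-\eta$. The configurations having a non-root coordinate outside $K$ have $\pi$-measure at most $(k-1)\mu(\R^d\setminus K)$. All other configurations have their root in $R(\bt,K)$. Since the $v_0$-marginal of $\pi$ is at most $\mu'$, we obtain
$$\mu'(R(\bt,K))\ge\|\mu'\|-\eta-(k-1)\mu(\R^d\setminus K),$$
which is \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pinned} and Theorem \ref{thm:blocks}(2)]
We work with a general graph $G$. Theorem \ref{thm:pinned} is the case of a single edge, in which the edge-length sets differ from $\Delta(E)$ and $\Delta^y(E)$ only by the point $0$.

The set of pairs $(y,\bt)$ with $\bt\in\Delta^y_{G,v_0}(E)$ is $\sigma$-compact. So Fubini's theorem applies to it, and the measure of its fibers is a Borel function of $y$.

Let $\mu$ be an $s$-Frostman measure on $E$ with $s>\sigma_d(G)$, and let $0<\varepsilon<1$. Apply Proposition \ref{prop:main} with $K=E$ and $\eta<\varepsilon\|\mu'\|$. If $y\in R(\bt,E)$, then $\bt\in\Delta^y_{G,v_0}(E)$. Integrating \eqref{eq:main} over $\Omega$ therefore gives
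$$\int\cL^n\big(\Omega\setminus\Delta^y_{G,v_0}(E)\big)\,d\mu'(y)\le\eta\,\cL^n(\Omega)<\varepsilon\|\mu'\|\,\cL^n(\Omega).$$
Hence the integrand is less than $\varepsilon\cL^n(\Omega)$ on a set of positive $\mu'$-measure. That set has dimension at least $s$, which proves Theorem \ref{thm:pinned}(2).

Now let $Z$ be the Borel set of $y\in E$ for which $\Delta^y_{G,v_0}(E)$ is null. If $\Hdim(Z)>\sigma_d(G)$, then $Z$ contains the support of an $s$-Frostman measure with $s>\sigma_d(G)$. The previous paragraph, applied to this measure, produces a point $y\in Z$ whose pinned set has positive measure. This contradiction proves Theorem \ref{thm:blocks}(2) and Theorem \ref{thm:pinned}(1).
\end{proof}

\section{Gluing configurations: Toy cases}\label{sec:toy}

\subsection{Pinned trees}
We start with Theorem \ref{thm:pinnedtree}. It is the simplest case, because the sets $K_i$ in Lemma \ref{lem:assemble} can be chosen independently of the edge lengths.

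\begin{proof}[Proof of Theorem \ref{thm:pinnedtree}]
Projecting onto the coordinate of an edge at $v_0$ shows that $\tau_d\le\tau_d(\mathcal T,v_0)$. For the converse, let $\Hdim(E)>s>\tau_d$ and let $\mu$ be an $s$-Frostman measure on $E$.

Let $F\subset E$ be compact with $\mu(F)>0$. For each nondegenerate closed interval $I\subset(0,\infty)$ with rational endpoints, the set
$$F_I=\{y\in F:I\subset\Delta^y(F)\}$$
is compact. At least one $F_I$ has positive measure. Otherwise $F\setminus\bigcup_IF_I$ would contain a compact set $F'$ of positive measure, and so of dimension greater than $\tau_d$. Some $y\in F'$ would then have an interval in $\Delta^y(F')\subset\Delta^y(F)$, which is impossible.

Number the $m$ edges of $\mathcal T$ as in Subsection \ref{sub:assemble}, and put $K_0=E$ and $\rho_0=1$. Given $K_{i-1}$ and $\rho_{i-1}$, choose a compact set $F\subset K_{i-1}$ of positive measure and diameter at most $r_i=\rho_{i-1}/3$. Choose $I_i$ with $\mu(F_{I_i})>0$, and put $K_i=F_{I_i}$ and $\rho_i=\min I_i$. Lemma \ref{lem:assemble} now shows that
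$$I_1\times\dots\times I_m\subset\Delta^y_{\mathcal T,v_0}(E)$$
for every $y$ in the nonempty set $K_m$.
\end{proof}

\subsection{Unpinned $2$-chains}
Above dimension $\sigma_d$ we do not know that any point realizes a whole interval of distances. The set $N(t)$ of points of $E$ having a neighbor at distance $t$ changes with $t$. A $2$-chain with lengths $t_1\neq t_2$ needs a point of $N(t_1)\cap N(t_2)$, and a priori these sets could be disjoint.

Proposition \ref{prop:main} overcomes this. Apply it to one edge to obtain $\mu_1\le\mu$ and $t_1^*$. For every $t_1$ near $t_1^*$, the set $N(t_1)$ misses at most $\eta$ of the mass of $\mu_1$. Apply it again, now to the restriction of $\mu_1$ to a small ball, to obtain $\mu_2\le\mu_1$ and $t_2^*$. By \eqref{eq:main} with $K=N(t_1)$, for every $t_2$ near $t_2^*$, all but $2\eta$ of the mass of $\mu_2$ lies on points having a neighbor in $N(t_1)$ at distance $t_2$.

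The order of the choices matters. Both measures are fixed first. Only then do we take $2\eta<\|\mu_2\|$ and shrink the two intervals. The general case follows the same order.

\section{Proof of Theorem \ref{thm:blocks}: General graphs}\label{sec:general}

It remains to prove part (1). A coordinate projection maps $\Delta_G(E)$ into $\Delta_{B_i}(E)$ and sends open sets to open sets. Hence $\sigma_d(B_i)\le\sigma_d(G)$ for every $i$.

For the converse, let $\Hdim(E)>s>\max_i\sigma_d(B_i)$, and let $\mu_0$ be an $s$-Frostman measure on $E$. Root $G$ at any vertex, number the blocks as in Subsection \ref{sub:assemble}, and let $k$ be the number of vertices of $G$.

\medskip
\noindent\textbf{Step 1: the measures.} Put $\rho_0=1$. Given $\mu_{i-1}$ and $\rho_{i-1}$, choose a closed ball $D_i$ of diameter $r_i=\rho_{i-1}/3$ with $\mu_{i-1}(D_i)>0$. Apply Proposition \ref{prop:main} to the rooted block $B_i$, the measure $\mu_{i-1}|_{D_i}$ and the compact set $E\cap D_i$. We obtain $\rho_i>0$, a nonzero measure $\mu_i\le\mu_{i-1}$ and a length vector $\bt_i^*$. The copies of $B_i$ that it provides lie in $D_i$. Their mutual distances therefore lie in $[\rho_i,r_i]$, and in particular $\rho_i\le r_i$.

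\medskip
\noindent\textbf{Step 2: the open set.} Choose $0<\eta<k^{-m}\|\mu_m\|$. Let $\Omega_i\ni\bt_i^*$ be the cube that Proposition \ref{prop:main} provides for $B_i$ and this value of $\eta$.

\medskip
\noindent\textbf{Step 3: the nested sets.} Fix any $(\bt_1,\dots,\bt_m)\in\Omega_1\times\dots\times\Omega_m$. Define compact sets by
$$K_0=E,\qquad K_i=K_{i-1}\cap R_i(\bt_i,K_{i-1}),$$
where $R_i$ is the set of roots from Proposition \ref{prop:main} for the block $B_i$. Put $a_i=\mu_i(\R^d\setminus K_i)$, so that $a_0=0$. Since $\mu_i\le\mu_{i-1}$, inequality \eqref{eq:main} gives
$$a_i\le\mu_i(\R^d\setminus K_{i-1})+\mu_i\big(\R^d\setminus R_i(\bt_i,K_{i-1})\big)\le a_{i-1}+\eta+(k-1)a_{i-1}=\eta+ka_{i-1}.$$
It follows that $a_m\le k^m\eta<\|\mu_m\|$, so $K_m$ is nonempty.

By construction, the sets $K_i$ satisfy the hypotheses of Lemma \ref{lem:assemble}. Hence $(\bt_1,\dots,\bt_m)\in\Delta_G(E)$. This proves
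$$\Omega_1\times\dots\times\Omega_m\subset\Delta_G(E),$$
and completes the proofs of Theorems \ref{thm:blocks} and \ref{thm:tree}.\qed

\section{Proof of Theorem \ref{thm:gaps}}\label{sec:gaps}

Since $\frac d2\le\sigma_d\le\frac{d+1}2$, the number $1-\frac d{2\sigma_d}$ lies in $[0,\frac13]$. The conclusion becomes stronger as $\gamma$ decreases, so we may assume $0<\gamma<\frac12$. Choose $s$ with
$$\sigma_d<s<\frac d{2-2\gamma},$$
and note that $s<d$. Assuming that the theorem fails, we construct a compact set of dimension at least $s$ that determines no positive rational distance. This will contradict $s>\sigma_d$.

\subsection{Empty annuli}
By assumption there are arbitrarily large $X$ and centers $c$ such that no $|w-c|^2$ with $w\in\Gamma$ lies in $(X,X+X^\gamma)$. Put $R=(X+\frac12X^\gamma)^{1/2}$. For all $w\in\Gamma$ we then have
$$\big||w-c|^2-R^2\big|\ge\tfrac12X^\gamma\ge\tfrac14R^{2\gamma}.$$
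If $|w-c|\le2R$, divide by $|w-c|+R\le3R$. Otherwise $|w-c|-R\ge R$. In both cases
\begin{equation}\label{eq:annulus}
\big||w-c|-R\big|\ge\tfrac1{12}R^{2\gamma-1}.
\end{equation}
Thus there are pairs $(R,c)$, with $R$ arbitrarily large, for which \eqref{eq:annulus} holds for all $w\in\Gamma$. Fix also a number $L$ such that every half-open axis-parallel cube of side at least $L$ meets every translate of $\Gamma$.

\subsection{The construction}
List all triples $(t_j,Q_j,Q_j')$, $j\ge1$, in which $t_j$ is a positive rational and $Q_j,Q_j'$ are disjoint half-open dyadic subcubes of $[0,1)^d$. We construct families $\mathcal F_j$, each consisting of $N_j$ dyadic cubes of side $\delta_j$, such that
\begin{equation}\label{eq:count}
N_j\ge\delta_j^{-s}.
\end{equation}
Start with $\mathcal F_0=\{[0,1)^d\}$.

At stage $j$, take a pair $(R,c)$ satisfying \eqref{eq:annulus}, with $R$ large. Let $\ell_j$ be the power of $2$ in $[Lt_j/R,\,2Lt_j/R)$, and let $\delta_j$ be the largest power of $2$ with
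\begin{equation}\label{eq:delta}
2\sqrt d\,\delta_j<\tfrac1{12}t_jR^{2\gamma-2}.
\end{equation}
Since $\gamma<\frac12$, for large $R$ we have $\delta_j<\ell_j<\delta_{j-1}$. We may also require $\ell_j$ to be smaller than the sides of $Q_j$ and $Q_j'$.

Divide the cubes of $\mathcal F_{j-1}$ into dyadic cubes $P$ of side $\ell_j$. In each of them choose a point
$$z_P\in P\cap\tfrac{t_j}R(\Gamma+c)\quad\text{if }P\subset Q_j',\qquad\qquad z_P\in P\cap\tfrac{t_j}R\Gamma\quad\text{otherwise}.$$
Let $\mathcal F_j$ consist of the dyadic cubes of side $\delta_j$ that contain the points $z_P$. Then
$$N_j=N_{j-1}(\delta_{j-1}/\ell_j)^d.$$
As functions of $R$, the numbers $N_j$ and $\delta_j^{-s}$ are comparable to $R^d$ and $R^{s(2-2\gamma)}$ respectively. So \eqref{eq:count} holds once $R$ is large enough.

A \emph{branch} is a nested sequence of cubes, one from each $\mathcal F_j$. Let $E$ be the compact set of limit points of branches.

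\subsection{The dimension of $E$}
Give each cube of $\mathcal F_j$ the mass $1/N_j$. These choices define a probability measure on the branches, and we let $\mu$ be its image on $E$. Let $\delta_j\le r\le\delta_{j-1}$. If $r\le\ell_j$, a ball of radius $r$ meets the closures of $O(1)$ of the cubes $P$. By \eqref{eq:count},
$$\mu(B(x,r))\lesssim N_j^{-1}\le\delta_j^s\le r^s.$$
If $r>\ell_j$, it meets $O((r/\ell_j)^d)$ of them. Since $s<d$,
$$\mu(B(x,r))\lesssim N_{j-1}^{-1}(r/\delta_{j-1})^d\le\delta_{j-1}^s(r/\delta_{j-1})^s=r^s.$$
The implied constants depend only on $d$. Hence $\mu$ is $s$-Frostman and $\Hdim(E)\ge s$.

\subsection{The distances of $E$}
Suppose that $x,y\in E$ and that $t=|x-y|$ is a positive rational. Choose branches converging to $x$ and to $y$. They eventually pass through disjoint cubes $Q$ and $Q'$, and $(t,Q,Q')=(t_j,Q_j,Q_j')$ for some $j$. At stage $j$ the two branches pass through cubes $P\subset Q_j$ and $P'\subset Q_j'$ of side $\ell_j$. Therefore
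$$|x-z_P|\le\sqrt d\,\delta_j,\qquad|y-z_{P'}|\le\sqrt d\,\delta_j,\qquad z_P-z_{P'}=\tfrac tR(w-c)$$
for some $w\in\Gamma$. By \eqref{eq:annulus} and \eqref{eq:delta},
$$\big||x-y|-t\big|\ge\tfrac1{12}tR^{2\gamma-2}-2\sqrt d\,\delta_j>0,$$
which is absurd. Thus $\Delta(E)$ contains no positive rational, and so has empty interior, although $\Hdim(E)>\sigma_d$. This contradiction proves Theorem \ref{thm:gaps}. The statement about sums of two squares is the case $\Gamma=\Z^2$, $c=0$.\qed

\end{document}
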